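# Two-Way Fixed Effects and the Generalized Mundlak Estimator: Sharp Variance Bounds for Arbitrary Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose treatment is confounded by unobserved characteristics of both units and periods. Conditioning on the unit and period averages of the treatment, as the Mundlak approach suggests, leaves a uniformly random binary matrix with prescribed row and column sums. I prove that for every size of this matrix and all feasible margins, the variance of a sum of arbitrary functions of the rows is at most twice its value under independent rows. The variance of a linear statistic is at most four times its value under independent entries. Both constants are sharp. As a consequence, doubled cluster-robust variances are conservative under arbitrary carryover effects. Without carryover, a two-way Generalized Mundlak Estimator is minimax up to a universal constant in every finite panel. No restriction is placed on the fixed effects, on sparsity, or on the shape of the panel. The proof rests on a new local-to-global principle that extends an inequality for three rows to three arbitrary blocks of rows with no loss.

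**Keywords**: two-way fixed effects, sufficient statistics, design-based inference, binary contingency tables, spectral independence.

## 1 Introduction

With data on $N$ units over $T$ periods, the effect of a binary treatment is usually estimated from the regression
$$Y_{it}=\alpha_i+\beta_t+W_{it}\tau+\varepsilon_{it}.\tag{1.1}$$
The least squares estimate of $\tau$ does not change if the fixed effects are replaced by the unit and period averages of the treatment (Mundlak, 1978; Wooldridge, 2021).

For data with one set of groups, Arkhangelsky and Imbens (2024) turn this observation into a method that needs no model for the outcomes. If group averages are sufficient for the unobserved group characteristics, then treatment is unconfounded given those averages, and propensity score methods apply. Their inference relies on having many independent groups.

With two crossed sets of effects the identification argument survives, but the independence does not. Given both sets of averages, the treatment matrix is uniform over all binary matrices with the observed row and column sums. This distribution is well understood when the margins are sufficiently regular, sparse, or far from extreme. Unrestricted fixed effects can produce any margins. Designs close to staggered adoption, for example, lie near the boundary of the feasible set.

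This paper makes two contributions. The first is a sharp bound on the dependence created by the conditioning. Let $W_i$ be the treatment path of unit $i$, and let $e_{it}$ be the probability that $W_{it}=1$ given the margins. For **all** $N$, $T$, and feasible margins, all functions $f_i$, and all coefficients $a_{it}$,
$$\operatorname{Var}\Big(\sum_i f_i(W_i)\Big)\le 2\sum_i\operatorname{Var}f_i(W_i),\qquad 
\operatorname{Var}\Big(\sum_{i,t}a_{it}W_{it}\Big)\le 4\sum_{i,t}a_{it}^2e_{it}(1-e_{it}).\tag{1.2}$$
Cauchy–Schwarz gives the first inequality with $N$ in place of $2$. I know of no earlier bound for general margins with a constant free of $N$.

The second contribution is a finite-sample theory for the two-way Generalized Mundlak Estimator. Inverse propensity estimators are unbiased. Their variance is at most twice that in an experiment that assigns the units independently with the same probabilities, whatever the pattern of heterogeneity and carryover. Without carryover, the precision attainable from a panel is determined by one observable number,
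$$\Lambda=\sum_{i,t}e_{it}(1-e_{it}).$$
For outcomes in $[-1,1]$ and $\Lambda>0$, the smallest worst-case mean squared error, over all estimators and all convex averages of treatment effects, lies between $1/(24\Lambda)$ and $4/\Lambda$.

The results have two limits. They require a complete panel, and Section 2.2 shows that they fail for general incomplete ones. Also, I prove asymptotic normality only when consistent outcome predictions are available. Without them the paper gives conservative intervals, but no central limit theorem.

## 2 Examples

The two examples below show what the conditioning can cost.

### 2.1 Two units and two periods

Suppose each of two units is treated once, and each of two periods has one treated unit. The treatment matrix is then
$$\begin{pmatrix}1&0\\0&1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
with equal probability. The statistic $W_{11}-W_{12}-W_{21}+W_{22}$ has variance $4$. It would have variance $2$ with independent rows and $1$ with independent entries. So both inequalities in (1.2) hold with equality.

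Equality also occurs in large panels. Place $m$ such blocks along the diagonal of a $2m\times2m$ matrix, with zeros to their left and ones to their right. This is staggered adoption with a randomized transition for each pair of units. The margins force every entry outside the blocks, and the blocks are independent, so the two ratios remain $2$ and $4$.

### 2.2 A rotating panel

Now suppose unit $i$ is observed only in periods $i$ and $i+1$, modulo $N$. Each unit is treated once, and each period has one treated unit. All $2N$ propensity scores equal $1/2$, so overlap is perfect. However, only two assignments are feasible: everyone is treated early, or everyone is treated late. The variance of $\sum_iW_{ii}$ is $N$ times its value under independence.

### 2.3 Discussion

The second example shows that sufficiency and overlap do not guarantee precision. In a complete panel, extreme margins can push most propensity scores toward zero or one and confine the randomness to a thin band of cells. One might therefore expect some margins to imitate the rotating panel. The main theorem says that none do. The first example is the worst case.

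### 2.4 Related Literature

Arkhangelsky and Imbens (2022) extend the sufficiency approach to panels with independently sampled units and a fixed number of periods. Arkhangelsky, Imbens, Lei and Luo (2024) study weighted versions of (1.1) with known or estimated assignment probabilities. Conditioning on both margins goes back to Rasch (1960) and underlies the exact tests of Besag and Clifford (1989); see also Rosenbaum (1984). Charbonneau (2017) and Graham (2017) condition on small subarrays to estimate logit coefficients.

The structure of random matrices with fixed margins is studied by Barvinok (2010), Barvinok and Hartigan (2013), Isaev and McKay (2018), and Liebenau and Wormald (2023). These results either restrict the margins or have errors that grow with the size of the matrix. For permutation matrices, the first inequality in (1.2) follows from Carlen, Lieb and Loss (2006). In the terminology of Anari, Liu and Oveis Gharan (2020), it says that the rows are spectrally independent.

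The closest work is Fu, Qin and Wang (2026). They prove the first inequality in (1.2) for $N=3$. Using a reduction of Caputo (2008), they deduce a spectral gap for the Markov chain that resamples two rows at a time, which settles the Kannan–Tetali–Vempala conjecture for binary matrices. Applied to a sum of row functions, that gap still gives a constant of order $N$. I use their three-row inequality, and I share with Caputo's reduction the use of commuting projections on disjoint sets. The new step is the passage from three rows to three blocks, which removes the dependence on $N$.

## 3 Identification, Estimation, and Inference

### 3.1 Setup

We observe a treatment matrix $W\in\{0,1\}^{N\times T}$ with rows $W_i$, row sums $r$, and column sums $c$. The two indices may be any two fully crossed groupings. Each cell has potential outcomes $Y_{it}(w)$ indexed by the unit's entire path $w\in\{0,1\}^T$, and we observe $Y_{it}=Y_{it}(W_i)$. Let $\mathcal Y$ collect all potential outcomes, and let $U$ collect the unobserved characteristics of all units and periods.

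**Assumption 3.1** (Two-way unconfoundedness). $W\perp\!\!\!\perp\mathcal Y\mid U$.

**Assumption 3.2** (Sufficiency). *The probability $\mathrm{pr}(W=w\mid U)$ depends on the matrix $w$ only through its row and column sums.*

The leading case has independent assignments with log odds $u_i+v_t$, where the effects $u_i$ and $v_t$ are unrestricted and related to $\mathcal Y$ in any way. Assumption 3.2 also allows dependence through the totals, as arises from quotas.

### 3.2 Identification and Variance Bounds

Let $\Omega(r,c)$ be the set of binary matrices with margins $(r,c)$.

**Proposition 1** (Unconfoundedness given the margins). *Under Assumptions 3.1 and 3.2, $W$ is uniform on $\Omega(r,c)$ conditionally on $(r,c,U,\mathcal Y)$.*

*Proof.* Given $(U,\mathcal Y)$, all matrices with the same margins have the same probability. ∎

From now on all moments refer to this conditional distribution, unless stated otherwise. The propensity scores
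$$\pi_i(w)=\mathrm{pr}(W_i=w\mid r,c),\qquad e_{it}=\mathrm{pr}(W_{it}=1\mid r,c)$$
are known functions of the margins. For a set $A$ of rows, write $W_A$ for the corresponding submatrix.

**Theorem 1** (Variance bounds for arbitrary margins). *Let $W$ be uniform on a nonempty set $\Omega(r,c)$.*

*(i) For any partition $A_1,\dots,A_m$ of the rows and any real functions $f_1,\dots,f_m$,*
$$\operatorname{Var}\Big(\sum_{b=1}^m f_b(W_{A_b})\Big)\le2\sum_{b=1}^m\operatorname{Var}f_b(W_{A_b}).$$

*(ii) For any $a\in\mathbb R^T$ and rows $i\ne j$, $\operatorname{Cov}(a^\top W_i,a^\top W_j)\le0$.*

*(iii) For any $a\in\mathbb R^{N\times T}$,*
$$\operatorname{Var}\Big(\sum_{i,t}a_{it}W_{it}\Big)\le4\sum_{i,t}a_{it}^2e_{it}(1-e_{it}).$$

The proof is in Appendix A. By transposition, (i) and (ii) also hold for columns. Section 2.1 shows that the constants $2$ and $4$ cannot be improved.

### 3.3 Discussion

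An induction that conditions on one row at a time loses a little at each step. The proof instead merges rows into blocks, keeping only each block's column totals, and shows that merging preserves the three-row inequality exactly.

The main device is a decomposition. A centered function of one block is written as a sum of terms, one for each other block. Each term has mean zero when the two blocks involved are resampled together. The three-block inequality for smaller blocks forces these terms to have nonnegative inner products, and this yields the inequality for the merged block. Applying it to one block, the blocks before it, and the blocks after it gives a telescoping sum and proves part (i).

### 3.4 Estimation and Inference

Proofs for this section are in Appendix B. Consider first any linear contrast of potential outcomes,
$$\tau_\gamma=\sum_{i,t}\ \sum_{w:\pi_i(w)>0}\gamma_{it}(w)Y_{it}(w),$$
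where $\gamma$ may depend on the margins. An example is the effect of treating a unit early rather than late, holding its total exposure fixed. The inverse propensity estimator is
$$\hat\tau_\gamma=\sum_i\xi_i,\qquad \xi_i=\sum_t\frac{\gamma_{it}(W_i)Y_{it}}{\pi_i(W_i)}.$$

We say there is *no carryover* if $Y_{it}(w)$ depends only on $w_t$, and we then write $Y_{it}(0)$ and $Y_{it}(1)$. For nonnegative weights $\omega_{it}$ that sum to one and depend only on the margins, let
$$\tau_\omega=\sum_{i,t}\omega_{it}\{Y_{it}(1)-Y_{it}(0)\}.$$
If the weights vanish wherever $e_{it}\in\{0,1\}$, define, summing over the remaining cells,
$$\hat\tau_\omega=\sum_{i,t}\zeta_{it},\qquad\zeta_{it}=\omega_{it}\Big(\frac{W_{it}}{e_{it}}-\frac{1-W_{it}}{1-e_{it}}\Big)Y_{it}.$$

**Corollary 1** (Conservative variance estimation). *Suppose Assumptions 3.1 and 3.2 hold. Then $\hat\tau_\gamma$ is unbiased for $\tau_\gamma$, and*
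$$\operatorname{Var}(\hat\tau_\gamma)\le2\sum_i\operatorname{Var}(\xi_i)\le\mathbb E\Big[2\sum_i\xi_i^2\Big].$$
*With no carryover, $\hat\tau_\omega$ is unbiased for $\tau_\omega$, and*
$$\operatorname{Var}(\hat\tau_\omega)\le4\sum_{i,t}\operatorname{Var}(\zeta_{it})\le\mathbb E\Big[4\sum_{i,t}\zeta_{it}^2\Big].$$

The sums $\sum_i\xi_i^2$ and $\sum_{i,t}\zeta_{it}^2$ are the uncentered cluster-robust and heteroskedasticity-robust variance estimators. Neither requires joint assignment probabilities for pairs of units.

For $\Lambda>0$, the overlap weights $\omega^*_{it}=e_{it}(1-e_{it})/\Lambda$ (Li, Morgan and Zaslavsky, 2018) give the two-way Generalized Mundlak Estimator
$$\hat\tau_{\rm GME}=\frac1\Lambda\sum_{i,t}(W_{it}-e_{it})Y_{it}.\tag{3.1}$$
Up to normalization, least squares in (1.1) has the same form, with $e_{it}$ replaced by its linear approximation $\overline W_{i\cdot}+\overline W_{\cdot t}-\overline W$. The next result shows that no other estimator or choice of weights improves on (3.1) by more than a constant factor in the worst case.

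**Theorem 2** (Minimax risk for every design). *Suppose Assumptions 3.1 and 3.2 hold, there is no carryover, and the potential outcomes range over $[-1,1]$. For all margins with $\Lambda>0$,*
$$\frac1{24\Lambda}\le\inf_\omega\inf_{\hat\tau}\sup_{\mathcal Y}\mathbb E(\hat\tau-\tau_\omega)^2\le\sup_{\mathcal Y}\mathbb E(\hat\tau_{\rm GME}-\tau_{\omega^*})^2\le\frac4\Lambda .$$
*The infima are over all nonnegative weights summing to one and all functions of the observed data. If $\Lambda=0$, the double infimum is at least $1/12$.*

Along a sequence of panels, some convex average of treatment effects can therefore be estimated uniformly consistently if and only if $\Lambda\to\infty$. By Chebyshev's inequality, the interval $\hat\tau_{\rm GME}\pm2/\sqrt{\alpha\Lambda}$ covers $\tau_{\omega^*}$ with probability at least $1-\alpha$, conditionally on the realized margins.

Outcome predictions can remove the conservativeness. Given predictions $m_{it}(0)$ and $m_{it}(1)$, put $\bar m_{it}=(1-e_{it})m_{it}(1)+e_{it}m_{it}(0)$, and define
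$$\hat\tau_m=\frac1\Lambda\sum_{i,t}(W_{it}-e_{it})(Y_{it}-\bar m_{it}),\qquad
\hat{\mathbb V}=\frac1{\Lambda^2}\sum_{i,t}(W_{it}-e_{it})^2\{Y_{it}-m_{it}(W_{it})\}^2.$$
This is the augmented inverse propensity estimator with overlap weights. In the next result the outcome errors are also random.

**Assumption 3.3** (Outcome errors and predictions). *There is no carryover, and $Y_{it}(w)=\mu_{it}(w)+\varepsilon_{it}(w)$, where the arrays $\mu$ and $m$ are nonrandom. Given the margins, the pairs $(\varepsilon_{it}(0),\varepsilon_{it}(1))$ are independent across cells and independent of $W$. The errors have mean zero, variances at least $1/K$, and fourth moments at most $K$, for a constant $K$. For $w=0,1$,*
$$\sum_{i,t}\omega^*_{it}\{m_{it}(w)-\mu_{it}(w)\}^2\to0 .$$

**Theorem 3** (Inference). *Suppose Assumptions 3.1–3.3 hold along any sequence of margins with $\Lambda\to\infty$. Let $\tilde\tau=\sum_{i,t}\omega^*_{it}\{\mu_{it}(1)-\mu_{it}(0)\}$. Then*
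$$(\hat\tau_m-\tilde\tau)\big/\sqrt{\hat{\mathbb V}}\ \xrightarrow{d}\ \mathcal N(0,1).$$

No rate is required of the predictions, and no relation between $N$ and $T$. Given the entries outside a rectangle of cells, the entries inside are again uniform with fixed margins. The theorem can therefore be applied to a rectangle, with predictions fitted on the cells outside it.

## 4 Extensions

### 4.1 Spillovers

Arkhangelsky and Imbens (2024) raise the question of spillovers across groups. Suppose the outcomes of unit $i$ depend on the paths of the units in a set $\mathcal N_i$, and each such set meets at most $D$ others. Define $\xi_i$ as before, using the joint propensity score of $W_{\mathcal N_i}$. Then
$$\operatorname{Var}\Big(\sum_i\xi_i\Big)\le2(D+1)\sum_i\operatorname{Var}(\xi_i),$$
which is twice the usual bound for independently assigned units. To prove it, color the units with $D+1$ colors so that sets of the same color are disjoint. Apply Theorem 1(i) within each color and Cauchy–Schwarz across colors.

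### 4.2 Sampling

The propensity scores can be computed by simulation, and polynomial-time approximate samplers exist for all margins (Bezáková, Bhatnagar and Vigoda, 2007). Theorem 1 also determines the worst-case spectral gap of every chain that resamples a random set of rows of fixed size.

**Corollary 2.** *Let $2\le k\le N$. For all margins, the chain that picks $k$ rows uniformly and resamples them given the others has spectral gap at least $k(k-1)/\{N(N-1)\}$. For every $N$ and $k$, some margins attain this bound.*

The case $k=2$ is the heat-bath bound of Fu, Qin and Wang (2026).

### 4.3 Beyond Binary Treatments

The merging argument does not use the binary structure. It gives a local-to-global principle for conditioning on an additive sufficient statistic.

**Proposition 2.** *Let $W_1,\dots,W_N$ be independent vectors in $\mathbb Z^T$ with arbitrary finitely supported distributions. Suppose that:*

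*(a) for every set of units, any two feasible configurations with the same sum are linked by feasible sum-preserving moves that change two units at a time;*

*(b) any three units, conditioned on any feasible value of their sum, satisfy the first inequality in (1.2).*

*Then parts (i) and (ii) of Theorem 1 hold conditionally on any feasible value of $\sum_iW_i$.*

For another discrete treatment or another carrier, the cluster bound in Corollary 1 thus reduces to connectivity and a calculation with three units.

## 5 Conclusion

Conditioning on unit and period averages removes two-way unobserved confounding, but it makes the units dependent. In a complete panel this dependence costs at most a factor of two in variance, whatever the fixed effects. The Generalized Mundlak approach therefore extends to two-way designs with finite-sample guarantees, and the total overlap $\Lambda$ is its effective sample size. A central limit theorem for fixed potential outcomes that covers all margins remains open.

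## Appendix A. Variance bounds

**Notation.** Norms and inner products are those of $L^2$ of the uniform distribution on $\Omega(r,c)$. For a set $S$ of rows, let $c(S)=\sum_{i\in S}W_i$. Let $E_S$ be conditional expectation given the rows *outside* $S$, and let $R_S=I-E_S$. Both are orthogonal projections. Unions are written by juxtaposition, as in $E_{AB}$. We use three facts.

**(P1)** If $S\subseteq S'$, then $E_SE_{S'}=E_{S'}E_S=E_{S'}$. If $|S|\le1$, then $E_S=I$, because the other rows determine the remaining one.

**(P2)** If $S$ and $S'$ are disjoint, then $E_S$ and $E_{S'}$ commute. Indeed, given $c(S)$ and the rows outside $S\cup S'$, the submatrices $W_S$ and $W_{S'}$ are independent, and each operator averages over one of them. Hence $R_SR_{S'}$ is an orthogonal projection, and $\langle R_Sg,R_{S'}g\rangle\ge0$ for all $g$.

**(P3)** If $R_{\{i,j\}}g=0$ for all $i,j\in S$, then $R_Sg=0$. This follows from Ryser's (1957) theorem that any two binary matrices with the same margins are linked by a sequence of $2\times2$ checkerboard swaps.

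### A.1 Three rows

Call a triple $(X_1,X_2,X_3)$ of finitely valued random variables *good* if, for all functions $f_i$,
$$\operatorname{Var}\sum_if_i(X_i)\le2\sum_i\operatorname{Var}f_i(X_i).$$
On centered functions, the adjoint of $(f_i)_i\mapsto\sum_if_i$ is $g\mapsto(\mathbb E[g\mid X_i])_i$. So a triple is good if and only if
$$\sum_{i=1}^3\operatorname{Var}\mathbb E[g\mid X_i]\le2\operatorname{Var}g\quad\text{for all }g.\tag{A.1}$$

**Lemma A1** (Fu, Qin and Wang, 2026). *If $N=3$, then $(W_1,W_2,W_3)$ is good.*

For completeness we give a short proof. Its treatment of the counts follows theirs.

*Proof.* We use two observations.

*Conditioning.* Let $Z_i$ be a function of $X_i$, and suppose the law of $X_i$ given $Z=(Z_1,Z_2,Z_3)$ depends only on $Z_i$. If $Z$ is good and $X$ is good conditionally on each value of $Z$, then $X$ is good. This is because
$$\operatorname{Var}\sum_if_i=\mathbb E\operatorname{Var}\Big(\sum_if_i\,\Big|\,Z\Big)+\operatorname{Var}\sum_i\mathbb E[f_i\mid Z_i]
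\le2\sum_i\big\{\mathbb E\operatorname{Var}(f_i\mid Z_i)+\operatorname{Var}\mathbb E[f_i\mid Z_i]\big\}.$$

*Coupling.* Suppose the support of $X$ carries a connected graph in which adjacent states $x,y$ have two properties. First, $x_i=y_i$ for some $i$. Second, for each $i$, the laws of $X$ given $X_i=x_i$ and given $X_i=y_i$ can be coupled to be equal or adjacent. Then the operator $g\mapsto\sum_i\mathbb E[g\mid X_i]$ multiplies Lipschitz constants by at most $2$. Its nonconstant eigenfunctions therefore have eigenvalues at most $2$, which gives (A.1).

The coupling criterion applies in two cases.

(a) Let $X$ be a uniform ordered partition of a finite set into three parts of given sizes. Call two partitions adjacent if they differ by transposing two elements in different parts. The third part is unchanged. For each of the other two parts, the same transposition couples the conditional laws.

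(b) Let $X$ be a vector of three nonnegative integers with a fixed sum and law proportional to $\prod_ip_i(x_i)$, where each $p_i$ is positive and log-concave. Call two states adjacent if one is obtained from the other by moving one unit between two coordinates. The third coordinate is unchanged.

Conditioning on a changed coordinate, say the first, leaves the other two with total $s$ in one case and $s+1$ in the other. By log-concavity, the likelihood ratio $p_3(s+1-x)/p_3(s-x)$ is nondecreasing in $x$. So $X_2$ is stochastically larger under total $s+1$, and by symmetry so is $X_3$. Under the quantile coupling, $X_2$ therefore increases by $0$ or $1$, and the coupled states are adjacent.

Now consider the matrix. Columns with sum $0$ or $3$ are fixed. Let $I_i$ be the set of columns with sum $1$ in which row $i$ has a one. Let $J_i$ be the set of columns with sum $2$ in which row $i$ has a zero. Then $W_i$ is equivalent to $(I_i,J_i)$, and the row constraints read $|I_i|-|J_i|=d_i$ for constants $d_i$.

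Put $Z_i=\min(|I_i|,|J_i|)$. The vector $Z$ has a fixed sum and law proportional to $\prod_i1/\{z_i!\,(z_i+|d_i|)!\}$, so it is good by (b). Given $Z$, the partitions $(I_i)$ and $(J_i)$ are independent and uniform with given sizes, so each is good by (a). The conditioning step with $(I_i)$ shows that $W$ is good given $Z$. The law of $W_i$ given $Z$ depends only on $Z_i$, so a second conditioning step shows that $W$ is good. ∎

### A.2 Three blocks

For disjoint nonempty sets of rows $A,B,C$, let $\mathcal H(A,B,C)$ be the space of functions fixed by $E_A$, $E_B$ and $E_C$. By (P1) and (P2), it is invariant under $E_{AB}$, $E_{AC}$, $E_{BC}$ and $E_{ABC}$.

**Lemma A2.** *For all disjoint nonempty $A,B,C$ and all $g\in\mathcal H(A,B,C)$,*
$$\|R_{AB}g\|^2+\|R_{AC}g\|^2+\|R_{BC}g\|^2\ge\|R_{ABC}g\|^2.\tag{A.2}$$

*Proof.* We first record a consequence of (A.2) for any triple that satisfies it. On $\mathcal H(A,B,C)$, the self-adjoint operator $H=R_{AB}+R_{AC}+R_{BC}$ vanishes on the range of $E_{ABC}$ and is at least $1$ on its orthogonal complement. Hence $\|Hg\|^2\ge\langle g,Hg\rangle$. Expanding gives
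$$\langle R_{AB}g,R_{AC}g\rangle\ge-\langle R_{BC}g,\ R_{AB}g+R_{AC}g\rangle.\tag{A.3}$$

We prove (A.2) by induction on $|A|+|B|+|C|$. For three single rows it is (A.1), applied conditionally on the other rows using Lemma A1. Otherwise, by symmetry, assume $|B|\ge2$ and split $B$ into nonempty sets $B_1$ and $B_2$.

Let $\mathcal H'\supseteq\mathcal H(A,B,C)$ be the space of functions fixed by $E_A,E_{B_1},E_{B_2}$ and $E_C$. It is invariant under $E_S$ for every union $S$ of these four sets. Below, $(X,Y,Z)$ denotes any ordering of $(B_1,B_2,C)$. By the induction hypothesis, (A.3) holds on $\mathcal H'$ for each triple $(A,X,Y)$.

Take $g\in\mathcal H(A,B,C)$. Replacing $g$ by $R_{ABC}g$ changes neither side of (A.2), so assume $E_{ABC}g=0$. Put
$$f=E_{BC}g,\qquad h=E_{AB}g.$$
Then $f\in\mathcal H'$, $E_{ABC}f=0$, and $R_{XY}f=0$.

*Step 1: decomposing $f$.* We show that there is $u\in\mathcal H'$ such that, with $\varphi_X=R_{AX}u$,
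$$f=\varphi_{B_1}+\varphi_{B_2}+\varphi_C\qquad\text{and}\qquad\langle\varphi_X,\varphi_Y\rangle\ge0.\tag{A.4}$$

The operator $L=R_{AB_1}+R_{AB_2}+R_{AC}$ is self-adjoint on the finite-dimensional space $\mathcal H'$. So we can write $f=Lu+v$ with $u,v\in\mathcal H'$ and $Lv=0$. Since $L$ is a sum of projections, $R_{AX}v=0$ for each $X$.

For real $s$, let $u_s=u+sv$. Then $R_{AX}u_s=\varphi_X$ for all $s$. Apply (A.3) to $u_s$ and the triple $(A,X,Y)$, and substitute $\varphi_X+\varphi_Y=f-R_{AZ}u_s-v$. Since $R_{XY}f=0$, we obtain
$$\langle\varphi_X,\varphi_Y\rangle\ge\langle R_{XY}u_s,R_{AZ}u_s\rangle+\langle R_{XY}u_s,v\rangle.$$
The sets $X\cup Y$ and $A\cup Z$ are disjoint, so the first term is nonnegative by (P2). Therefore
$$\langle\varphi_X,\varphi_Y\rangle\ge\langle R_{XY}u,v\rangle+s\|R_{XY}v\|^2\qquad\text{for all }s.\tag{A.5}$$

Letting $s\to\infty$ shows that $R_{XY}v=0$. Thus $v$ is fixed by $E_S$ whenever $S$ is a union of two of the four sets. Every pair of rows in $A\cup B\cup C$ lies in such a union, so (P1) and (P3) give $v=E_{ABC}v$. Then
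$$\|v\|^2=\langle f,v\rangle=\langle E_{ABC}f,v\rangle=0.$$
So $v=0$, and (A.5) gives (A.4).

*Step 2: a covariance bound.* By (A.4), $\langle\varphi_C,f\rangle\ge\|\varphi_C\|^2$. By (P1), $R_{AB_1}h=R_{AB_2}h=0$, so $h$ is orthogonal to $\varphi_{B_1}$ and $\varphi_{B_2}$. With $k=f+h$,
$$\langle f,h\rangle=\langle\varphi_C,k\rangle-\langle\varphi_C,f\rangle\le\|\varphi_C\|\,\|R_{AC}k\|-\|\varphi_C\|^2\le\tfrac14\|R_{AC}k\|^2.\tag{A.6}$$

*Step 3: conclusion.* Let $q=\|f\|^2+\|h\|^2$. Since $f$ and $h$ are projections of $g$, we have $q=\langle g,k\rangle$. By (A.6),
$$\|E_{AC}k\|^2+\tfrac12\|R_{AC}k\|^2=q+2\langle f,h\rangle-\tfrac12\|R_{AC}k\|^2\le q.$$
Cauchy–Schwarz gives
$$q^2=\big(\langle E_{AC}g,E_{AC}k\rangle+\langle R_{AC}g,R_{AC}k\rangle\big)^2\le\big(\|E_{AC}g\|^2+2\|R_{AC}g\|^2\big)\,q.$$
Hence $q\le\|g\|^2+\|R_{AC}g\|^2$. Since $q=2\|g\|^2-\|R_{BC}g\|^2-\|R_{AB}g\|^2$, this is (A.2). ∎

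### A.3 Proofs of the main results

**Proof of Theorem 1.** *(i)* We may assume that $m\ge2$ and that each $f_b$ is centered. Let $\bar f_b=E_{A_b}f_b$, which is a function of $c(A_b)$, and let $g=\sum_b\bar f_b$. Then $g$ is centered and is fixed by every $E_{A_b}$.

Each $R_{A_b}f_b$ is a function of $W_{A_b}$, so it is fixed by $E_{A_{b'}}$ for $b'\ne b$. These functions are therefore orthogonal to each other and to $g$, and
$$\Big\|\sum_bf_b\Big\|^2=\|g\|^2+\sum_b\|R_{A_b}f_b\|^2.$$
It suffices to show that $\|g\|^2\le2\sum_b\|\bar f_b\|^2$.

Write $E_{<b}$, $E_{\le b}$ and $E_{>b}$ for the operators $E_S$ with $S$ the corresponding union of blocks. Define
$$g_b=E_{<b}E_{>b}\,g,\qquad q_b=E_{\le b}E_{>b}\,g,\qquad p_b=\mathbb E[g\mid W_{A_b}].$$
Note that $q_0=q_m=0$.

For $1<b<m$, apply Lemma A2 to $g_b$, with $A$ the union of the earlier blocks, $B$ the union of the later blocks, and $C=A_b$. Here
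$$E_{BC}g_b=q_{b-1},\qquad E_{AC}g_b=q_b,\qquad E_{AB}g_b=p_b,\qquad E_{ABC}g_b=0.$$
So (A.2) reads
$$\|p_b\|^2+\|q_{b-1}\|^2+\|q_b\|^2\le2\|g_b\|^2.$$
This also holds for $b=1$, where $p_1=q_1=g_1$, and for $b=m$, where $p_m=q_{m-1}=g_m$. Since $q_b$ is an orthogonal projection of $g_b$, we can rewrite it as
$$\|p_b\|^2\le2\|g_b-q_b\|^2+\|q_b\|^2-\|q_{b-1}\|^2.$$

Sum over $b$. The last two terms telescope to zero. Moreover, $g_b-q_b=E_{>b}(E_{<b}-E_{\le b})g$, and the functions $(E_{<b}-E_{\le b})g$ are orthogonal by (P1) and sum to $g$. Therefore
$$\sum_b\|p_b\|^2\le2\sum_b\|(E_{<b}-E_{\le b})g\|^2=2\|g\|^2.\tag{A.7}$$
This argument applies to every centered $g$ fixed by all the $E_{A_b}$. Finally,
$$\|g\|^2=\sum_b\langle\bar f_b,p_b\rangle\le\Big(\sum_b\|\bar f_b\|^2\Big)^{1/2}\sqrt2\,\|g\|,$$
which proves (i).

*(ii)* Let $x$ and $y$ be the centered versions of $a^\top W_i$ and $a^\top W_j$, and let $g=x+y$. If $N=2$, then $y=-x$ and the claim is clear. Otherwise take $A=\{i\}$, $C=\{j\}$, and let $B$ be the remaining rows.

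The function $g$ depends only on $W_i+W_j$, so it is fixed by $E_B$ and by $E_{AC}$. Lemma A2 then gives $\|E_{BC}g\|^2+\|E_{AB}g\|^2\le\|g\|^2$. Thus
$$\|g\|^2=\langle E_{BC}g,x\rangle+\langle E_{AB}g,y\rangle\le\|g\|\,(\|x\|^2+\|y\|^2)^{1/2}.$$
So $\|x+y\|^2\le\|x\|^2+\|y\|^2$, that is, $\langle x,y\rangle\le0$.

*(iii)* Apply (ii) to the transposed matrix with a coordinate vector. This gives $\operatorname{Cov}(W_{is},W_{it})\le0$ for $s\ne t$. Since the row sum is constant, $\sum_s|\operatorname{Cov}(W_{is},W_{it})|=2e_{it}(1-e_{it})$. Using $|a_{is}a_{it}|\le(a_{is}^2+a_{it}^2)/2$, we get
$$\operatorname{Var}\Big(\sum_ta_{it}W_{it}\Big)\le2\sum_ta_{it}^2e_{it}(1-e_{it}).$$
Now apply (i) with single rows as blocks. ∎

**Proof of Proposition 2.** The proofs of Lemma A2 and of parts (i) and (ii) use only (P1)–(P3) and the three-row inequality. Facts (P1) and (P2) hold for any independent vectors conditioned on their sum. Condition (a) gives (P3), and condition (b) replaces Lemma A1. ∎

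**Proof of Corollary 2.** We use the recursion of Carlen, Carvalho and Loss (2003). The Dirichlet form of the chain at $g$ is $D_k$, the average of $\|R_Sg\|^2$ over all sets $S$ of size $k$. In particular $D_N=\operatorname{Var}g$.

Apply (A.7) with single rows as blocks, conditionally on the rows outside $S$. This gives
$$\sum_{i\in S}\|R_{S\setminus\{i\}}g\|^2\ge(|S|-2)\|R_Sg\|^2.$$
Averaging over $S$ yields $kD_{k-1}\ge(k-2)D_k$. So $D_k/\{k(k-1)\}$ is nonincreasing for $k\ge2$, which is the stated bound.

For sharpness, take the matrix of Section 2.1 and add $N-2$ rows of zeros. The chain resamples the matrix when it selects both of the first two rows, which has probability $k(k-1)/\{N(N-1)\}$, and otherwise stays put. ∎

## Appendix B. Inference results

**Proof of Corollary 1.** Unbiasedness follows from Proposition 1 and the definition of the propensity scores. Given $\mathcal Y$, each $\xi_i$ is a function of $W_i$. With no carryover, each $\zeta_{it}$ is an affine function of $W_{it}$. Apply parts (i) and (iii) of Theorem 1. ∎

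The next two proofs use the following identity, valid for $W\in\{0,1\}$ and any numbers $e,y(0),y(1)$:
$$(W-e)\,y(W)=e(1-e)\{y(1)-y(0)\}+(W-e)\,\bar y,\qquad \bar y=(1-e)y(1)+e\,y(0).\tag{B.1}$$

**Proof of Theorem 2.** By (B.1),
$$\hat\tau_{\rm GME}-\tau_{\omega^*}=\frac1\Lambda\sum_{i,t}(W_{it}-e_{it})\bar Y_{it},\qquad|\bar Y_{it}|\le1.$$
Theorem 1(iii) gives the upper bound.

For the lower bound, fix $\omega$. In each cell, call the less likely treatment value the rare one, breaking ties arbitrarily. It has probability $\min(e_{it},1-e_{it})$, which is at most $1/2$ and at most $2e_{it}(1-e_{it})$.

Consider the following prior. Draw $\theta$ uniformly from $[-1,1]$. Given $\theta$, draw independent signs $Z_{it}\in\{-1,1\}$ with mean $\theta$. In each cell, set the potential outcome of the common treatment value to zero. Set that of the rare value to $\pm Z_{it}$, with the sign chosen so that $Y_{it}(1)-Y_{it}(0)=Z_{it}$.

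Let $O$ be the set of cells that receive their rare value. It is independent of $(\theta,Z)$, and the data reveal exactly $W$ and the signs in $O$. Put $n=|O|$ and $b=\sum_{(i,t)\notin O}\omega_{it}$. Then $\mathbb En\le2\Lambda$ and $\mathbb Eb\ge1/2$.

We have $\mathbb E[\tau_\omega\mid\theta,\text{data}]=\sum_O\omega_{it}Z_{it}+b\theta$. So the posterior variance of $\tau_\omega$ is at least $b^2\operatorname{Var}(\theta\mid\text{data})$. A success probability with a uniform prior has expected posterior variance $1/\{6(n+2)\}$ after $n$ trials, and that of $\theta$ is four times as large. By Cauchy–Schwarz, the Bayes risk is therefore at least
$$\frac23\,\mathbb E\Big[\frac{b^2}{n+2}\Big]\ge\frac23\,\frac{(\mathbb Eb)^2}{\mathbb En+2}\ge\frac1{12(\Lambda+1)}.$$
This bounds the worst-case risk of every estimator from below, and it covers the case $\Lambda=0$.

It remains to show that $\Lambda>0$ implies $\Lambda\ge1$. Two independent draws from $\Omega(r,c)$ differ in $2\Lambda$ cells on average. If $\Lambda>0$, they are distinct with probability at least $1/2$. Distinct matrices with the same margins differ in at least four cells, so $2\Lambda\ge2$. ∎

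**Proof of Theorem 3.** By (B.1),
$$\Lambda(\hat\tau_m-\tilde\tau)=\sum_{i,t}(W_{it}-e_{it})(\bar\mu_{it}-\bar m_{it})+\sum_{i,t}(W_{it}-e_{it})\,\varepsilon_{it}(W_{it}).$$
The first sum is centered. By Theorem 1(iii) and Assumption 3.3, its variance is $o(\Lambda)$.

Given $W$, the second sum has independent centered terms. With $\sigma^2_{it}(w)=\operatorname{Var}\varepsilon_{it}(w)$, its conditional variance is
$$s^2(W)=\sum_{i,t}(W_{it}-e_{it})^2\sigma^2_{it}(W_{it}).$$
The mean $s^2$ of this quantity is at least $\Lambda/K$. Since $s^2(W)$ is affine in $W$ with bounded coefficients, Theorem 1(iii) bounds its variance by $O(\Lambda)$. Hence $s^2(W)/s^2\to1$ in probability.

The conditional fourth moments sum to at most $K\sum_{i,t}(W_{it}-e_{it})^2=O_p(\Lambda)$, which is $o_p(s^4)$. Lyapunov's theorem, applied conditionally on $W$, gives $\Lambda(\hat\tau_m-\tilde\tau)/s\xrightarrow{d}\mathcal N(0,1)$.

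For the variance estimator, the same fourth moment bound gives
$$\sum_{i,t}(W_{it}-e_{it})^2\varepsilon_{it}(W_{it})^2=s^2(W)+O_p(\sqrt\Lambda).$$
By Assumption 3.3, the sum $\sum_{i,t}(W_{it}-e_{it})^2\{\mu_{it}(W_{it})-m_{it}(W_{it})\}^2$ has mean $o(\Lambda)$. The cross term is $o_p(\Lambda)$ by Cauchy–Schwarz. Thus $\Lambda^2\hat{\mathbb V}/s^2\to1$ in probability, and the result follows. ∎
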